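\documentclass[
  aps, prd, twocolumn, nofootinbib,
  amsmath, amssymb, floatfix
]{revtex4-2}

\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\jump}[1]{\left[#1\right]^{+}_{-}}
\newcommand{\half}{\tfrac{1}{2}}

\begin{document}

\title{Exact non-radial stability threshold for a self-gravitating thin shell}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when a static thin shell, with a Schwarzschild exterior and either
flat space or a black hole inside, has exponentially growing non-radial modes.
The wall may be a fluid or an isotropic solid, and the gravitational
perturbations are kept in full. For each multipole $\ell\ge2$ the growing modes
are counted by the negative eigenvalues of an explicit $3\times3$ matrix, which
gives the stability threshold in closed form. We prove that a fluid shell is
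unstable in every multipole $\ell\ge2$, for every compactness, sound speed and
interior mass, as numerical surveys had suggested. Shear rigidity can stabilise
only finitely many multipoles. A causal wall that is stable in a multipole
$\ell\ge4$ must have radius larger than $(\ell-2)^{2}M/4$, and the coefficient
$1/4$ is optimal. If the shell surrounds a black hole, the dipole is unstable as
well, however rigid the wall.
\end{abstract}

\maketitle

%% ===================================================================
\section{Introduction}
\label{sec:intro}
%% ===================================================================

A hollow shell of ordinary matter is the basic model both of a subluminal warp
drive~\cite{BobrickMartire2021} and of a black-hole mimicker with a material
surface. When the shell is thin, its density and pressure follow from the
junction conditions~\cite{Israel1966}, and the main question left is whether the
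equilibrium is stable.

For spherical perturbations the answer is known. Brady, Louko and
Poisson~\cite{BradyLoukoPoisson1991} treated a shell around a black hole, and
LeMaitre and Poisson~\cite{LeMaitrePoisson2019} a shell around flat space.
Idrissov~\cite{Idrissov2026} recently wrote the critical sound speed as the slope
of the static sequence. He proved that the smallest radius that causal matter can
stabilise rises from $2.37\,M$ to $3M$ as the interior mass $m$ goes from zero to
the total mass $M$. He left open whether a wall with shear rigidity could also
withstand non-radial perturbations outside this radius.

The non-radial problem is harder because the wall couples to gravitational waves.
Yang, Bonga and Pan~\cite{YangBongaPan2023} found a warping instability in the
eikonal limit $\ell\gg1$. Pitre, Schneider and Poisson~\cite{PSP2026} studied a
fluid shell with flat interior at finite $\ell$. They treated the weak-field
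regime analytically, and in the strong field they found numerically a growing,
non-oscillating mode for every compactness, adiabatic index and $\ell\ge2$ that
they sampled. Growing modes have also been computed for a sample of fluid shells
around a black hole~\cite{Transmission2026}. For solid walls, Mour\~ao, Nat\'ario
and Vicente~\cite{MNV2024} showed that an elastic test membrane in the
Schwarzschild geometry has an unstable dipole, and noted that it buckles at short
wavelengths. To our knowledge there is neither a proof of the fluid instability
at finite $\ell$ and arbitrary compactness, nor a non-radial stability criterion
for a solid thin shell with relativistic self-gravity.

Here we supply both, for all $0\le m<M$. We show that the coupled perturbations
of wall and metric obey a variational principle with positive kinetic energy.
Growth rates are therefore real, and stability is decided by a static energy that
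depends on three numbers. We then prove that a radially stable fluid shell has
exactly one growing mode for each spherical harmonic with $\ell\ge2$. For a solid
wall we obtain the necessary and sufficient condition for stability in each
multipole, and show that the causal threshold radius grows like $\ell^{2}M/4$.
Shear rigidity therefore does not stabilise the shell at any radius.

The use of an energy principle goes back to the theory of stellar
pulsations~\cite{Chandrasekhar1964,DetweilerIpser1973}, and the matching of
perturbations across a fluid shell has been carried out several
times~\cite{Pani2009,PSP2026,HuLanGuo2026,MacedoPani2026}. What we add is the
symmetric form of the matching conditions, including shear, and the estimates
that fix the sign of the energy.

Section~\ref{sec:setup} describes the shell and its material, and
Sec.~\ref{sec:junction} gives the perturbed junction conditions. The multipoles
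$\ell\ge2$ are analysed in Sec.~\ref{sec:stability} and the dipole in
Sec.~\ref{sec:dipole}. We discuss the results in Sec.~\ref{sec:discussion} and
collect the longer estimates in the appendices. We use geometrised units and
signature $(-,+,+,+)$.

%% ===================================================================
\section{The model}
\label{sec:setup}
%% ===================================================================

The shell sits at $r=a_{0}>2M$ between two vacuum regions,
\begin{equation}
  \dd s^{2}_{\pm}=-f_{\pm}\dd t_{\pm}^{2}+\frac{\dd r^{2}}{f_{\pm}}
  +r^{2}\dd\Omega^{2},\qquad f_{\pm}=1-2c_{\pm},
  \label{eq:bulk}
\end{equation}
where $c_{+}=M/r$, $c_{-}=m/r$ and $0\le m<M$. We set $a_{0}=1$ except in ratios
such as $a_{0}/M$. We write $\jump{A}=A_{+}-A_{-}$ for the jump across the shell
and drop the label $\pm$ in equations that hold on both sides. As in
Ref.~\cite{Idrissov2026}, the values of $N=\sqrt{f(a_{0})}$ are called $N_{-}=x$
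and $N_{+}=y$, so that $0<y<x\le1$, and $u=xy$. With
\begin{equation}
  d\equiv\jump{1/N}=\frac{x-y}{u},
\end{equation}
the static density and pressure satisfy
\begin{equation}
  8\pi p_{0}=\frac{d(1-u)}{2},\quad
  w\equiv8\pi(\sigma_{0}+p_{0})=\frac{d(1+3u)}{2}.
  \label{eq:static}
\end{equation}

The wall is an isotropic elastic membrane in a state of isotropic
compression~\cite{MNV2024}. A small strain that changes the area of a material
element by the fraction $\delta A/A$, and has trace-free part $\epsilon_{AB}$,
produces
\begin{equation}
  \delta\sigma=-(\sigma_{0}+p_{0})\frac{\delta A}{A},\qquad
  \delta p=\beta^{2}\delta\sigma,
  \label{eq:material}
\end{equation}
and a shear stress $-2\gamma^{2}(\sigma_{0}+p_{0})\epsilon_{AB}$. We assume
$\beta^{2}\ge0$ and $\gamma^{2}\ge0$. Shear waves travel along the wall with
speed $\gamma$ and longitudinal waves with speed $v$, where
$v^{2}=\beta^{2}+\gamma^{2}$. The wall is a fluid if $\gamma=0$, and it is causal
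if $v\le1$. Its Young modulus is
\begin{equation}
  E=\frac{4\beta^{2}\gamma^{2}}{v^{2}}(\sigma_{0}+p_{0})
  \le v^{2}(\sigma_{0}+p_{0}),
  \label{eq:young}
\end{equation}
with $E=0$ if $v=0$.

Spherical motion involves no shear. The shell is radially stable when $\beta^{2}$
exceeds~\cite{BradyLoukoPoisson1991,Idrissov2026}
\begin{equation}
  \beta^{2}_{\rm crit}=\frac{x^{2}+y^{2}+u-3u^{3}}{4u^{2}(1+3u)}.
  \label{eq:radial}
\end{equation}

We consider perturbations proportional to $e^{\nu\tau}$, where $\tau=Nt$ is the
proper time of the static shell. A \emph{growing mode} is a solution that is not
pure gauge, has $\mathrm{Re}\,\nu>0$, is outgoing at infinity, and is ingoing at
the horizon or regular at the centre. A multipole is called \emph{stable} if it
has no growing mode. Modes are counted for one fixed harmonic $Y$ of degree
$\ell$.

%% ===================================================================
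\section{Perturbed junction conditions}
\label{sec:junction}
%% ===================================================================

Let $\ell\ge2$. Odd-parity perturbations do not grow
(Appendix~\ref{app:odd}), so we consider even parity. Define
\begin{gather}
  n=\half\ell(\ell+1),\qquad\lambda=n-1,\qquad\Lambda=\lambda+3c,\nonumber\\
  \alpha=\Lambda/N,\qquad g=c/f,
\end{gather}
with $\alpha$ and $g$ evaluated at the shell. Equation~\eqref{eq:static} gives
\begin{equation}
  \jump{\alpha}=nd+w.
  \label{eq:alphajump}
\end{equation}

In the Regge--Wheeler gauge, with $\kappa=N\nu$, the metric perturbation on each
side is $2Ye^{\kappa t}$ times
\begin{equation}
  H\Big(f\dd t^{2}+\frac{\dd r^{2}}{f}\Big)+2\kappa J\,\dd t\,\dd r
  +r^{2}K\dd\Omega^{2}.
\end{equation}
For $\kappa\neq0$ the vacuum equations are equivalent
to~\cite{ReggeWheeler1957,Zerilli1970}
\begin{subequations}
\label{eq:RWZ}
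\begin{gather}
  rK'+\frac{1-3c}{f}K=H+\frac{n}{r}J,\label{eq:RWZa}\\
  (fJ)'=H+K,\label{eq:RWZb}\\
  f(H-K)'+\frac{2c}{r}H=\kappa^{2}J,\label{eq:RWZc}\\
  \Lambda H=\Big(\lambda+\frac{\kappa^{2}r^{2}+c-3c^{2}}{f}\Big)K
   -\Big(\kappa^{2}r+\frac{nc}{r}\Big)J.\label{eq:RWZd}
\end{gather}
\end{subequations}
We use the variables
\begin{equation}
  X=rK-fJ,\qquad\zeta=\frac{X}{r\Lambda},
\end{equation}
where $X/\Lambda$ is the Zerilli function. Equation~\eqref{eq:RWZb} reads
$X'=rK'-H$, and Eqs.~\eqref{eq:RWZa} and \eqref{eq:RWZd} then give
\begin{equation}
  K=n\zeta+\frac{fX'}{\Lambda},\qquad
  \Lambda H=\lambda K-cX'+\frac{\kappa^{2}r}{f}X.
  \label{eq:KH}
\end{equation}
Substituting these back into $X'=rK'-H$ we obtain the Zerilli equation in the
form
\begin{equation}
  \Big(\frac{fX'}{\Lambda^{2}}\Big)'
  =\Big(\frac{2\lambda n}{r^{2}\Lambda^{3}}
  +\frac{\kappa^{2}}{f\Lambda^{2}}\Big)X.
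  \label{eq:master}
\end{equation}
Conversely, each solution of Eq.~\eqref{eq:master} gives a solution of
Eqs.~\eqref{eq:RWZ}. In a growing mode $X$ decays exponentially in the tortoise
coordinate $r_{*}$ at infinity and at the horizon. For $m=0$ it behaves as
$r^{\ell+1}$ at the centre. We call such solutions regular.

From now on the factor $e^{\nu\tau}$ is understood. Seen from either side the
shell lies at $r=1+N\xi Y$, with $\xi_{+}$ and $\xi_{-}$ independent. The induced
metric is
\begin{equation}
  -(1+2\phi Y)\dd\tau^{2}+(1+2\psi Y)\dd\Omega^{2},
  \label{eq:induced}
\end{equation}
with $\psi=K+N\xi$ and $\phi=gN\xi-H$. For $\ell\ge2$ the
form~\eqref{eq:induced} fixes the intrinsic coordinates, so the first junction
condition says that $\phi$ and $\psi$ are continuous. The $\tau A$ component and
the trace-free angular part of the extrinsic curvature are
\begin{equation}
  \mathcal{K}_{\tau A}=-\nu\chi\,\partial_{A}Y,\qquad
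  \mathcal{K}^{\rm TF}_{AB}=-\xi\,Y_{AB},
  \label{eq:extrinsic}
\end{equation}
where $\chi=\xi+NJ$ and $Y_{AB}=D_{A}D_{B}Y+n\Omega_{AB}Y$. In terms of
\begin{equation}
  z_{\pm}\equiv\psi-n\zeta_{\pm},
\end{equation}
Eq.~\eqref{eq:KH} gives, at the shell,
\begin{gather}
  N\xi=\psi-K,\qquad N\chi=\psi-\Lambda\zeta,\nonumber\\
  \phi=gz-\nu^{2}\zeta-\lambda K/\Lambda.
  \label{eq:data}
\end{gather}

Let the material be displaced along the shell by $\eta\,D^{A}Y$. Then
$\epsilon_{AB}=\eta Y_{AB}$ and $\delta A/A=2\Theta Y$, where
\begin{equation}
  \Theta\equiv\psi-n\eta,
\end{equation}
and $S_{\tau A}=-(\sigma_{0}+p_{0})\nu\eta\,\partial_{A}Y$. The components of the
Lanczos equation that correspond to Eq.~\eqref{eq:extrinsic} are
\begin{equation}
  \jump{\chi}=-w\eta,\qquad\jump{\xi}=-2w\gamma^{2}\eta.
  \label{eq:lanczos}
\end{equation}
Energy conservation on the shell is contained in Eq.~\eqref{eq:material}. Since
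$D^{B}Y_{AB}=-\lambda\,\partial_{A}Y$, momentum conservation reads
\begin{equation}
  \nu^{2}\eta+\phi=2\beta^{2}\Theta-2\lambda\gamma^{2}\eta.
  \label{eq:euler}
\end{equation}
The other two components of the Lanczos equation now hold automatically. Indeed,
the difference between its two sides is divergence-free by the Codazzi equation,
and by Eq.~\eqref{eq:lanczos} it has only a $\tau\tau$ component and an angular
trace. Both must vanish when $\nu\neq0$ and $\ell\ge1$.

By Eqs.~\eqref{eq:data} and \eqref{eq:alphajump}, the first of
Eqs.~\eqref{eq:lanczos} takes the equivalent forms
\begin{equation}
  \jump{\alpha\zeta}=d\,\psi+w\eta
  \quad\Longleftrightarrow\quad
  \jump{\alpha z}=w\Theta.
  \label{eq:constraint}
\end{equation}
We use it to define $\eta$ and $\Theta$ in terms of $\zeta_{\pm}$ and $\psi$. A
mode is then a triple $(X_{+},X_{-},\psi)$ that satisfies Eq.~\eqref{eq:master}
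and the three conditions $R_{0}=R_{\pm}=0$, where
\begin{align}
  R_{0}&=\jump{K/N}-d\,\psi-2w\gamma^{2}\eta,\label{eq:R0}\\
  R_{\pm}&=\Big(\nu^{2}\frac{\Theta-z}{n}+\frac{\lambda K}{\Lambda}-gz\Big)_{\pm}
   +2\beta^{2}\Theta-2\lambda\gamma^{2}\eta.\label{eq:Rpm}
\end{align}
Here $R_{0}=0$ is the second of Eqs.~\eqref{eq:lanczos}. The conditions
$R_{\pm}=0$ are Eq.~\eqref{eq:euler} with $\phi$ taken from either side, so they
include the continuity of $\phi$.

%% ===================================================================
\section{Non-radial stability}
\label{sec:stability}
%% ===================================================================

Define on each side the positive integrals
\begin{align}
  I[X]&=\int\Big(\frac{f|X'|^{2}}{\Lambda^{2}}
    +\frac{2\lambda n|X|^{2}}{r^{2}\Lambda^{3}}\Big)\dd r,\nonumber\\
  B[X]&=N^{2}\int\frac{|X|^{2}}{f\Lambda^{2}}\,\dd r,
\end{align}
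and the Hermitian forms
\begin{align}
  U={}&\lambda n\sum_{\pm}\frac{I_{\pm}}{N_{\pm}}
   +2w\big(\beta^{2}|\Theta|^{2}+\lambda n\gamma^{2}|\eta|^{2}\big)\nonumber\\
   &+\jump{\frac{\lambda}{N}\big(|\psi|^{2}-n^{2}|\zeta|^{2}\big)
     -\alpha g|z|^{2}},\label{eq:U}\\
  T={}&\lambda n\sum_{\pm}\frac{B_{\pm}}{N_{\pm}}
   +\frac{1}{n}\Big(w|\Theta|^{2}-\jump{\alpha|z|^{2}}\Big).\label{eq:T}
\end{align}
Let $X_{\pm}$ be regular solutions of Eq.~\eqref{eq:master}, and evaluate the
sesquilinear form of $U+\nu^{2}T$ on $(X_{+},X_{-},\psi)$ and a second triple,
marked by a tilde. After an integration by parts, Eq.~\eqref{eq:KH} reduces the
integrals to $-\lambda n\jump{(K-n\zeta)\tilde\zeta^{*}/N}$. Using
$n\tilde\zeta=\tilde\psi-\tilde z$, $n\tilde\eta=\tilde\psi-\tilde\Theta$ and
$w\tilde\Theta=\jump{\alpha\tilde z}$, we find
\begin{equation}
  U+\nu^{2}T=\jump{\alpha R\,\tilde z^{*}}-\lambda R_{0}\tilde\psi^{*}.
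  \label{eq:weak}
\end{equation}
The numbers $\tilde z_{+}$, $\tilde z_{-}$ and $\tilde\psi$ are independent, so
the junction conditions hold precisely when $U+\nu^{2}T$ is stationary.

The form $T$ is positive definite. To see this, insert
Eqs.~\eqref{eq:alphajump} and \eqref{eq:constraint} in the identity
\begin{equation*}
  \jump{\alpha}\jump{\alpha|z|^{2}}
  =\big|\jump{\alpha z}\big|^{2}-\alpha_{+}\alpha_{-}|z_{+}-z_{-}|^{2}.
\end{equation*}
The surface term of $T$ becomes
\begin{equation}
  T_{s}=\frac{wd\,|\Theta|^{2}
   +n\alpha_{+}\alpha_{-}|\zeta_{+}-\zeta_{-}|^{2}}{nd+w}.
  \label{eq:Ts}
\end{equation}
Hence $T=0$ requires $X_{\pm}=0$ and $\Theta=0$, and Eq.~\eqref{eq:constraint}
then gives $\psi=0$.

\subsection{Stability as the sign of a static energy}
\label{sec:static}

Consider the solutions of Eq.~\eqref{eq:master} with $\kappa=0$ that are bounded
inside the shell and decay outside, and define at the shell
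\begin{equation}
  e_{\pm}=\mp\frac{fX'}{X},\qquad
  \rho_{\pm}=\frac{K}{\zeta}=n\mp e_{\pm}.
  \label{eq:erho}
\end{equation}
They are known in closed form. Static perturbations have
$H_{+}\propto Q_{\ell}^{2}(r/M-1)$ and $H_{-}\propto P_{\ell}^{2}(r/m-1)$, in
terms of associated Legendre functions~\cite{ReggeWheeler1957}, with
$H_{-}\propto r^{\ell}$ for $m=0$. Equation~\eqref{eq:RWZc} gives $X'=hH$ with $h$
as below, and Eq.~\eqref{eq:KH} gives $\lambda K=(\Lambda+ch)H$. Thus
\begin{equation}
  \rho=\frac{n\Lambda(\Lambda+ch)}{\Lambda(\Lambda+ch)-\lambda fh},\qquad
  h=\frac{rH'}{H}-1+2g.
  \label{eq:rho}
\end{equation}
On these solutions $I_{\pm}=e_{\pm}\zeta_{\pm}^{2}$, and $U$ becomes a quadratic
form in the three real variables $(\zeta_{+},\zeta_{-},\psi)$,
\begin{align}
  W&=G+2w\big(\beta^{2}\Theta^{2}+\lambda n\gamma^{2}\eta^{2}\big),
  \label{eq:W}\\
  G&=\jump{\frac{\lambda}{N}\big(\psi^{2}-n\rho\zeta^{2}\big)-\alpha gz^{2}}.
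  \label{eq:G}
\end{align}
The part $G$ does not depend on the material.

\medskip
\noindent\textbf{Proposition 1.} \emph{For $\ell\ge2$ every growing mode has even
parity and real $\nu$. The number of linearly independent growing modes equals
the number of negative eigenvalues of $W$.}
\medskip

\noindent\emph{Proof.} (i) Odd parity is excluded in Appendix~\ref{app:odd}. For
an even growing mode, Eq.~\eqref{eq:weak} gives $U+\nu^{2}T=0$ with $U$ real and
$T>0$. So $\nu^{2}$ is real, and $\mathrm{Re}\,\nu>0$ implies $\nu>0$.

(ii) For $\nu\ge0$ a nonzero regular solution cannot vanish at the shell, since
that would give $I+\nu^{2}B=0$. We may therefore define $e_{\pm}(\nu)$ as in
Eq.~\eqref{eq:erho}, and the Dirichlet principle gives
\begin{equation}
  \frac{e_{\pm}(\nu)}{\Lambda_{\pm}^{2}}
  =\inf_{X(1)=1}\big(I_{\pm}[X]+\nu^{2}B_{\pm}[X]\big),
  \label{eq:dirichlet}
\end{equation}
where the infimum runs over functions with finite $I$ and $B$. For $\nu=0$ and
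$m>0$ the interior solution itself has $B=\infty$, but the formula still holds:
cutting the solution off linearly in $r_{*}$ between $-2L$ and $-L$ changes $I$
by $O(1/L)$. As an infimum of increasing affine functions of $\nu^{2}$,
$e_{\pm}$ is nondecreasing, concave in $\nu^{2}$ and upper semicontinuous, and
hence continuous on $[0,\infty)$. It increases strictly because the infimum is
attained for $\nu>0$. It tends to infinity because, for every $\varepsilon>0$,
$|X(1)|^{2}\le\varepsilon I+C_{\varepsilon}B$ with some constant
$C_{\varepsilon}$.

(iii) On regular solutions $U+\nu^{2}T$ equals
\begin{equation}
  W_{\nu}=W+\lambda n\sum_{\pm}\frac{e_{\pm}(\nu)-e_{\pm}(0)}{N_{\pm}}
   \zeta_{\pm}^{2}+\nu^{2}T_{s},
\end{equation}
and by Eq.~\eqref{eq:weak} the modes of rate $\nu$ form the kernel of $W_{\nu}$.
The form $\zeta_{+}^{2}+\zeta_{-}^{2}+T_{s}$ is positive definite. By (ii), the
three ordered eigenvalues of $W_{\nu}$ are then continuous, strictly increasing
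and unbounded. Each one vanishes at exactly one $\nu>0$ if it is negative at
$\nu=0$, and at none otherwise.~$\square$
\medskip

The radial threshold provides a check. Our derivation assumed $\ell\ge2$, but if
we put $n=0$ and $\lambda=-1$ in Eq.~\eqref{eq:W}, then $z=\Theta=\psi$ and
\begin{align}
  W&=\Big(2w\beta^{2}-\tfrac14\jump{N^{-3}+3N}\Big)\psi^{2}\nonumber\\
   &=2w\big(\beta^{2}-\beta^{2}_{\rm crit}\big)\psi^{2},
\end{align}
with $\beta^{2}_{\rm crit}$ exactly as in Eq.~\eqref{eq:radial}.

\subsection{Instability of fluid and soft walls}
\label{sec:fluid}

To prove instability it now suffices to find one configuration with $W<0$. We
choose $\psi=1$ and $\zeta_{-}=0$, which leaves the interior geometry
unperturbed, and use $\Theta$ as the remaining variable. In
Appendix~\ref{app:negative} we prove that, for all $0<y<x\le1$, all $\ell\ge2$ and
$0\le\Theta\le1$,
\begin{equation}
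  G<-4\pi p_{0}L_{\ell},\qquad
  L_{\ell}\equiv\max\{0,(\ell-1)(\ell-3)\}.
  \label{eq:key}
\end{equation}

\medskip
\noindent\textbf{Proposition 2.} \emph{Let $0\le m<M$, $a_{0}>2M$ and
$\ell\ge2$. The multipole $\ell$ is unstable whenever $E\le L_{\ell}\,p_{0}$. In
particular, a fluid shell is unstable for every $\ell\ge2$ and every sound speed.
If $\beta^{2}\ge\beta^{2}_{\rm crit}$, an unstable multipole has exactly one
growing mode.}
\medskip

\noindent\emph{Proof.} (i) Take $\Theta=\gamma^{2}/v^{2}$, or $\Theta=0$ if
$v=0$. Since $n\eta=1-\Theta$ and $\lambda<n$, the elastic term in
Eq.~\eqref{eq:W} is at most
\begin{equation*}
  2w\big(\beta^{2}\Theta^{2}+\gamma^{2}(1-\Theta)^{2}\big)=4\pi E.
\end{equation*}
Thus $W<4\pi(E-L_{\ell}\,p_{0})\le0$, and Proposition~1 gives a growing mode. A
fluid has $E=0$.

(ii) If $\beta^{2}\ge\beta^{2}_{\rm crit}$, then $W\ge0$ on the plane
$\zeta_{+}=\zeta_{-}$ (Appendix~\ref{app:unique}). Hence $W$ has at most one
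negative eigenvalue.~$\square$
\medskip

For $m=0$ and $\gamma=0$, Propositions~1 and 2 establish on the whole radially
stable branch the pattern seen numerically in Ref.~\cite{PSP2026}: one growing
mode for each $\ell\ge2$, of even parity and purely imaginary frequency.

\subsection{The causal threshold in each multipole}
\label{sec:threshold}

We now find the exact boundary of stability. As independent variables we take
$\psi$, $\eta$ and $Z=\alpha_{-}\zeta_{-}$. By Eq.~\eqref{eq:constraint},
$\alpha_{+}\zeta_{+}=Z+\Delta$ with $\Delta=d\,\psi+w\eta$. Define
\begin{equation}
  \omega_{\pm}=\Big(\frac{\lambda\rho N}{\Lambda^{2}}
   +\frac{nc}{N\Lambda}\Big)_{\pm}.
  \label{eq:omega}
\end{equation}
Equation~\eqref{eq:G} becomes
\begin{align}
  G={}&n(\omega_{-}-\omega_{+})Z^{2}
   -2nZ\big(\omega_{+}\Delta-\jump{g}\psi\big)\nonumber\\
   &-n\omega_{+}\Delta^{2}+2ng_{+}\psi\Delta
   -\jump{\alpha g-\lambda/N}\psi^{2}.
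  \label{eq:GZ}
\end{align}
The elastic energy does not contain $Z$. If $\omega_{-}>\omega_{+}$, the minimum
of $G$ over $Z$ is $-\mathcal{G}$, where
\begin{align}
  \mathcal{G}(\psi,\eta)={}&
   \frac{n\big(\omega_{+}\Delta-\jump{g}\psi\big)^{2}}{\omega_{-}-\omega_{+}}
   +n\omega_{+}\Delta^{2}\nonumber\\
   &-2ng_{+}\psi\Delta+\jump{\alpha g-\lambda/N}\psi^{2}.
  \label{eq:calG}
\end{align}
Setting $\psi=\Theta+n\eta$ and $\hat\eta=\sqrt{\lambda n}\,\eta$, we write
\begin{equation}
  \mathcal{G}=2w\big(\mathcal{A}\,\Theta^{2}
   +2\mathcal{C}\,\Theta\hat\eta+\mathcal{D}\,\hat\eta^{2}\big).
  \label{eq:ACD}
\end{equation}
By Eqs.~\eqref{eq:rho} and \eqref{eq:omega}, the three coefficients are explicit
functions of $\ell$, $x$ and $y$.

\medskip
\noindent\textbf{Proposition 3.} \emph{Let $\ell\ge2$. If
$\omega_{-}\le\omega_{+}$, the multipole is unstable for all $\beta$ and
$\gamma$. If $\omega_{-}>\omega_{+}$, then $\mathcal{A},\mathcal{D}>0$ and the
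multipole is stable if and only if}
\begin{equation}
  \beta^{2}\ge\mathcal{A},\quad\gamma^{2}\ge\mathcal{D},\quad
  (\beta^{2}-\mathcal{A})(\gamma^{2}-\mathcal{D})\ge\mathcal{C}^{2}.
  \label{eq:criterion}
\end{equation}
\emph{The least value of $v^{2}$ among the walls that satisfy these conditions is}
\begin{equation}
  v^{2}_{\rm crit}=\mathcal{A}+\mathcal{D}+2|\mathcal{C}|
  =\max_{\pm}\frac{\mathcal{G}(n\pm\sqrt{\lambda n},1)}{2w\lambda n}.
  \label{eq:vcrit}
\end{equation}

\noindent\emph{Proof.} (i) The bound~\eqref{eq:ebounds} gives $\rho_{+}>0$, so
$\omega_{+}>0$. For $\psi=0$ and $\eta=1$ the term linear in $Z$ in
Eq.~\eqref{eq:GZ} is then nonzero. Hence $W$ is unbounded below if
$\omega_{-}\le\omega_{+}$.

(ii) Otherwise the minimum of $W/2w$ over $Z$ is
\begin{equation*}
  (\beta^{2}-\mathcal{A})\Theta^{2}-2\mathcal{C}\,\Theta\hat\eta
  +(\gamma^{2}-\mathcal{D})\hat\eta^{2},
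\end{equation*}
which is nonnegative exactly under the conditions~\eqref{eq:criterion}.
Proposition~1 turns this into the stability criterion. Equation~\eqref{eq:key} at
$\Theta=1$ and at $\Theta=0$ gives $\mathcal{A}>0$ and $\mathcal{D}>0$.

(iii) The conditions~\eqref{eq:criterion} imply
$v^{2}-\mathcal{A}-\mathcal{D}\ge2|\mathcal{C}|$. Equality holds for
$\beta^{2}=\mathcal{A}+|\mathcal{C}|$ and
$\gamma^{2}=\mathcal{D}+|\mathcal{C}|$.~$\square$
\medskip

A causal wall can therefore stabilise the multipole $\ell$ if and only if
$\omega_{-}>\omega_{+}$ and $v^{2}_{\rm crit}\le1$. This is the non-radial
counterpart of the condition $\beta^{2}_{\rm crit}<1$. It has three consequences.

First, Proposition~2 and Eq.~\eqref{eq:young} give
\begin{equation}
  v^{2}_{\rm crit}>L_{\ell}\,\frac{1-u}{1+3u}.
\end{equation}
For $\ell\ge4$ and $k=\ell-2$, causality then requires
$u>(k^{2}-2)/(k^{2}+2)$. Since $y\ge u$ and $a_{0}/M=2/(1-y^{2})$, a causal shell
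that is stable in this multipole has
\begin{equation}
  \frac{a_{0}}{M}>\Big(\frac{\ell-2}{2}+\frac{1}{\ell-2}\Big)^{2},
  \label{eq:abound}
\end{equation}
whatever the interior mass. The right-hand side is $121/36$ for $\ell=5$, which
already exceeds all the radial thresholds of Ref.~\cite{Idrissov2026}, and it is
unbounded in $\ell$.

Second, the bound~\eqref{eq:abound} is asymptotically sharp. Let $m=0$ and
$\varepsilon=M/a_{0}\ll1$. Then $\omega_{-}=(\ell+1)/(\ell-1)$, while
Eq.~\eqref{eq:ebounds} gives $\omega_{+}=\ell/(\ell+2)+O(\varepsilon)$. Up to
factors $1+O(\varepsilon)$, uniformly in $\ell$,
\begin{equation}
  d=g_{+}=\frac{w}{2}=\varepsilon,\quad
  \jump{\alpha g-\lambda/N}=\tfrac32(n+1)\varepsilon^{2}.
  \label{eq:weakfield}
\end{equation}
Let $\ell\to\infty$ with $\ell^{2}\varepsilon$, $\Theta$ and $\hat\eta$ bounded.
The four terms of Eq.~\eqref{eq:calG}, divided by $n\varepsilon^{2}$, equal $0$,
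$\psi^{2}$, $-2\psi^{2}$ and $\tfrac32\psi^{2}$ up to $O(1/\ell)$, with
$\psi=\Theta+\hat\eta+O(\ell^{-2})$. So $\mathcal{A}$, $\mathcal{C}$ and
$\mathcal{D}$ are all asymptotic to $\ell^{2}\varepsilon/16$, and
\begin{equation}
  v^{2}_{\rm crit}=\frac{\ell^{2}M}{4a_{0}}\big(1+O(1/\ell)\big).
  \label{eq:asymptotic}
\end{equation}
The causal threshold radius is thus $\ell^{2}M/4$ to leading order.

Third, giving up causality does not help. Fix $x$ and $y$ and let
$\ell\to\infty$. The trial functions $r^{\mp\ell}$ in Eq.~\eqref{eq:dirichlet}
show that $e_{\pm}=O(\ell)$. Hence $\omega\to\half(N+1/N)$ and
\begin{equation}
  \omega_{-}-\omega_{+}\to-8\pi p_{0}<0.
  \label{eq:rigid}
\end{equation}
All multipoles above a value that depends only on the background are therefore
unstable for arbitrarily large $\beta$ and $\gamma$.

The weak-field limit also provides a second check. At fixed $\ell$ and $m=0$,
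Eqs.~\eqref{eq:calG} and \eqref{eq:weakfield} give, to first order in
$M/a_{0}$,
\begin{equation}
  \mathcal{D}=\frac{\ell(\ell+1)(2\ell-3)}{16(2\ell+1)}\,\frac{M}{a_{0}},
  \label{eq:newton}
\end{equation}
which is the critical $\gamma^{2}$ of an incompressible wall. In Newtonian
gravity, deforming such a wall to $r=1+\xi Y$ changes the interior potential by
$M\xi r^{\ell}Y(\ell-1)/(2\ell+1)$. Pressure and gravity then exert an outward
force $2\lambda M\xi\big(\tfrac14-\tfrac{1}{2\ell+1}\big)$ per unit mass, and
shear exerts a restoring force $4\lambda\gamma^{2}\xi/n$. The two balance at the
value~\eqref{eq:newton}.

%% ===================================================================
\section{The dipole of a shell around a black hole}
\label{sec:dipole}
%% ===================================================================

Even-parity vacuum perturbations with $\ell=1$ are pure
gauge~\cite{Zerilli1970}. We can thus keep the metrics~\eqref{eq:bulk} and
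perturb only the embedding. With $\tau$ chosen so that the induced metric has no
$\tau A$ component, the embedding on each side is
\begin{equation}
  t=\frac{\tau-\nu\zeta Y}{N},\quad r=1+zY,\quad
  \theta^{A}=\vartheta^{A}-\zeta D^{A}Y,
\end{equation}
where $\vartheta^{A}$ are the intrinsic angles. Since
$D_{A}D_{B}Y=-\Omega_{AB}Y$, the induced metric has the form~\eqref{eq:induced},
and a direct computation gives
\begin{equation}
  \psi=z+\zeta,\quad\phi=gz-\nu^{2}\zeta,\quad N\chi=\psi-3c\zeta.
\end{equation}
These agree with Eq.~\eqref{eq:data} for $n=1$ and $\lambda=0$. There is no
shear, because $Y_{AB}=0$, and a common shift of $\zeta_{\pm}$, $\psi$ and $\eta$
is a change of intrinsic coordinates. The displacements $z_{\pm}$ are gauge
invariant and obey
\begin{equation}
  w\Theta=\jump{\alpha z},\qquad
  \nu^{2}(\Theta-z_{\pm})=g_{\pm}z_{\pm}-2\beta^{2}\Theta,
  \label{eq:dipole}
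\end{equation}
where now $\alpha=3c/N$.

\medskip
\noindent\textbf{Proposition 4.} \emph{For $0<m<M$ the even-parity dipole has
exactly one growing mode, for all $\beta$ and $\gamma$. For $m=0$ it has none if
the shell is radially stable.}
\medskip

\noindent\emph{Proof.} (i) For $m>0$ both $\alpha_{\pm}$ are positive.
Equation~\eqref{eq:dipole} then says that $(z_{+},z_{-})$ lies in the kernel of
$U+\nu^{2}T_{s}$, where $U=2w\beta^{2}\Theta^{2}-\jump{\alpha gz^{2}}$ and
$T_{s}$ is positive definite by Eq.~\eqref{eq:Ts}. The growing modes are
therefore counted by the negative eigenvalues of $U$. For
$z_{\pm}=1/\alpha_{\pm}$ we have $\Theta=0$ and
$U=-\jump{g/\alpha}=-d/3<0$. For $z_{+}=0$ and $z_{-}\neq0$ we have $U>0$. So
there is exactly one.

(ii) For $m=0$ we have $\alpha_{-}=g_{-}=0$ and $w\Theta=(d+w)z_{+}$. The
interior equation only determines $z_{-}$ from $z_{+}$, and the exterior one
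gives $\nu^{2}d=wg_{+}-2\beta^{2}(d+w)$. There is a growing mode if and only if
\begin{equation}
  \beta^{2}<\frac{(1-y)(1+3y)}{12y^{2}}.
\end{equation}
This bound lies below
$\beta^{2}_{\rm crit}=(1-y)(1+2y+3y^{2})/\big(4y^{2}(1+3y)\big)$, because
$(1+3y)^{2}<3(1+2y+3y^{2})$.~$\square$
\medskip

The first statement extends the dipole instability of the test membrane of
Ref.~\cite{MNV2024} to shells of any mass.

%% ===================================================================
\section{Discussion}
\label{sec:discussion}
%% ===================================================================

We have extended the exact stability threshold of a thin shell from spherical
motion to every multipole $\ell\ge2$ and to the even dipole. For $\ell\ge2$ the
criterion is Eq.~\eqref{eq:criterion}. A fluid wall never satisfies it, which
proves the instability reported in Ref.~\cite{PSP2026} and shows that no interior
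mass removes it.

The result also answers the question about shear rigidity raised in
Ref.~\cite{Idrissov2026}. Rigidity does help at large angular scales: by
Eq.~\eqref{eq:asymptotic}, causal solids can stabilise the multipoles of a weakly
gravitating hollow shell up to $\ell\simeq2\sqrt{a_{0}/M}$. Beyond that they
fail, and by Eq.~\eqref{eq:rigid} the highest multipoles are unstable for any
elastic moduli. No shell in the family is stable against all perturbations.

Our statements concern linear modes. Where we call a multipole stable we have
excluded exponentially growing modes, but we have not proved decay, and we say
nothing about the nonlinear outcome of the instability. The wall is also assumed
isotropic and without thickness or bending stiffness. These last two effects were
suggested as cures in Ref.~\cite{YangBongaPan2023}, and Eq.~\eqref{eq:abound}
shows on which angular scales they would have to act. Thick elastic shells with
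weak gravity are known to be radially stable and free of growing odd-parity
modes, while their even-parity stability was left open in Ref.~\cite{Le2026}. An
energy principle like Eq.~\eqref{eq:weak} may be useful there, and also for
gravastars~\cite{Pani2009,MacedoPani2026}. In the latter case the positivity of
the kinetic energy has to be examined anew, since Eq.~\eqref{eq:alphajump} uses
the Schwarzschild form of both metrics.

\appendix

%% ===================================================================
\section{Bounds on the static exterior solution}
\label{app:bounds}
%% ===================================================================

We show that, for $\ell\ge2$ and $0<y<1$,
\begin{equation}
  \ell y\le e_{+}\le\tfrac14\ell(1+3y).
  \label{eq:ebounds}
\end{equation}
The decaying static solution $X\sim r^{-\ell}$ has no zeros, by the argument in
step (ii) of Proposition~1, so we take $X>0$. By Eq.~\eqref{eq:master}, the
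function $e(r)=-rfX'/X$ satisfies $\mathcal{S}[e]=0$, where
\begin{equation}
  \mathcal{S}[e]=\frac{e^{2}}{f}+\Big(1-\frac{6c}{\Lambda}\Big)e-re'
   -\frac{2\lambda n}{\Lambda}.
\end{equation}
Given a bounded positive function $\bar e$, define $\bar X>0$ by
$\bar e=-rf\bar X'/\bar X$. Then
\begin{equation}
  \Big(\frac{X\bar X(\bar e-e)}{r\Lambda^{2}}\Big)'
  =-\frac{X\bar X}{r^{2}\Lambda^{2}}\,\mathcal{S}[\bar e].
\end{equation}
Integrating from the shell to infinity shows that, if $\mathcal{S}[\bar e]$ has
a fixed sign, $\bar e-e$ has that sign at the shell. Put $s=\sqrt{f(r)}$, so that
$rs'=c/s$ and $2c=1-s^{2}$.

For $\bar e=\ell(1+3s)/4$,
\begin{align}
  \frac{\mathcal{S}[\bar e]}{\ell}={}&
   \frac{1-s}{16s^{2}}\big(\ell(1+7s)-6s-18s^{2}\big)\nonumber\\
   &+\frac{3c\,(2\ell+1-3s)}{2\Lambda}.
\end{align}
Both terms are nonnegative for $\ell\ge3$. For $\ell=2$ the first is at least
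$-(1-s)/2$, since $2+8s\ge10s^{2}$. The second is at least $6(1-s)/7$, since
$(1+s)(5-3s)\ge4$ and $2\Lambda\le7$. This proves the upper bound.

For $\bar e=\ell s$,
\begin{equation}
  \frac{\mathcal{S}[\bar e]}{\ell c}
  =\frac{3(\ell+1-2s)}{\Lambda}-\frac{2}{1+s}-\frac1s.
\end{equation}
Since $\Lambda\ge\lambda$, the first term is at most $\tfrac32+3(1-s)$. Also
$2/(1+s)\ge(3-s)/2$. The right-hand side is therefore at most
$3-\tfrac52s-1/s\le3-\sqrt{10}<0$, which proves the lower bound.

%% ===================================================================
\section{A direction of negative energy}
\label{app:negative}
%% ===================================================================

Here we prove Eq.~\eqref{eq:key}. Let $b=\ell^{2}+\ell+1$, so that
$2\lambda=b-3$, $2\Lambda=b-3N^{2}$ at the shell, and
$\jump{\alpha}=d(b+3u)/2$. Define
\begin{equation}
  j=\frac{b+3u}{b-3y^{2}}\ge1,\qquad
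  \bar\rho=1-\frac{1+3y}{2(\ell+1)}.
\end{equation}
Equation~\eqref{eq:ebounds} gives $\rho_{+}/n\ge\bar\rho>0$. For $\psi=1$,
$\zeta_{-}=0$ and $k=n\zeta_{+}$ we therefore have $G\le F(k)$, where
\begin{equation}
  F(k)=\lambda d+\alpha_{-}g_{-}-\alpha_{+}g_{+}(1-k)^{2}
   -\frac{\lambda\bar\rho}{y}k^{2}.
\end{equation}
By Eq.~\eqref{eq:constraint}, $k=k_{0}-w\Theta/\alpha_{+}\le k_{0}$, with
\begin{equation}
  k_{0}=1-\frac{\alpha_{-}}{\alpha_{+}}=j\,\frac{x-y}{x}.
\end{equation}

(i) \emph{Reduction to $k=k_{0}$.} We first note that $\bar\rho j\le1$. Since
$u\le y$, this follows from
\begin{equation}
  (1+3y)(b+3y)\ge6(\ell+1)\,y(1+y).
\end{equation}
For $\ell\ge3$ the last inequality holds because $b\ge3(\ell+1)$ and
$1+3y\ge2y(1+y)$. For $\ell=2$ the difference of its two sides is
$7+6y-9y^{2}>0$. Using $\Lambda_{-}\ge\lambda$ and $x-y\le1-y$, we get
\begin{equation}
  F'(k_{0})\ge\frac{2\lambda}{u}
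   \Big(\frac{1-y^{2}}{2y}-\bar\rho j(x-y)\Big)\ge0.
\end{equation}
As $F$ is concave, $F(k)\le F(k_{0})$ for $k\le k_{0}$.

(ii) \emph{The value at $k_{0}$.} We have
\begin{equation}
  F(k_{0})=\lambda d-\alpha_{-}^{2}\jump{g/\alpha}
   -\lambda d\,\bar\rho j^{2}\,\frac{x-y}{x}.
\end{equation}
From $g/\alpha=(1-N^{2})/\big(N(b-3N^{2})\big)$ it follows that
$\jump{g/\alpha}=dP/(4\Lambda_{+}\Lambda_{-})$, with
\begin{equation}
  P=(b-3)(1+u)+3(1-x^{2})(1-y^{2}).
\end{equation}
We also use $\Lambda_{-}/\lambda=1+3(1-x^{2})/(b-3)$ and the polynomial identity
\begin{align}
  4\Lambda_{+}x^{2}-P={}&(x-y)\big((b+3)x+6y\big)\nonumber\\
   &-(1-x^{2})(b-9y^{2}).
\end{align}
The quantity $\mathcal{F}\equiv-x^{2}F(k_{0})/(\lambda d)$ then becomes
\begin{align}
  \mathcal{F}={}&(x-y)\Big(\bar\rho j^{2}x
   -\frac{(b+3)x+6y}{4\Lambda_{+}}\Big)\nonumber\\
   &+\frac{1-x^{2}}{4\Lambda_{+}}\Big(b-9y^{2}+\frac{3P}{b-3}\Big).
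  \label{eq:calF}
\end{align}
The last bracket is at least $b+3-6y^{2}$, because $u\ge y^{2}$.

(iii) \emph{Comparison with the flat interior.} Let
\begin{equation}
  \rho_{*}=\frac{(b-3y^{2})(b+3+6y)}{2(b+3y)^{2}},
\end{equation}
which is the value of $\bar\rho$ that would make $\mathcal{F}$ vanish for $x=1$.
Since $b+3+6y\le2(b+3y)$,
\begin{align}
  4\Lambda_{+}\rho_{*}j^{2}
  &=(b+3+6y)\Big(1-\frac{3y(1-x)}{b+3y}\Big)^{2}\nonumber\\
  &\ge b+3+6y-12y(1-x).
\end{align}
Hence
\begin{align}
  (b+3)x+6y-4\Lambda_{+}\rho_{*}j^{2}x
  &\le6y(1-x)(1+2x)\nonumber\\
  &\le9y(1-x^{2}).
\end{align}
Inserting this in Eq.~\eqref{eq:calF} and using $y(x-y)\le\tfrac14$, we obtain
\begin{equation}
  \mathcal{F}\ge(\bar\rho-\rho_{*})j^{2}x(x-y)
   +\frac{b+\tfrac34-6y^{2}}{2(b-3y^{2})}(1-x^{2}).
  \label{eq:Fbound}
\end{equation}

(iv) \emph{The two coefficients.} Let
$\delta_{\ell}=\max\{0,(\ell-3)/(\ell+1)\}$. The fraction in
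Eq.~\eqref{eq:Fbound} is at least $\half-\tfrac{9}{8(b-3)}$, which exceeds
$\delta_{\ell}/2$. For the other coefficient,
\begin{equation}
  2(\bar\rho-\rho_{*})=\frac{\ell-3y}{\ell+1}
   -\frac{3(1+y)\big(b(1-y)-6y^{2}\big)}{(b+3y)^{2}}.
\end{equation}
If $\ell\ge3$, the last fraction is smaller than $6(1-y)/b$, and hence than
$3(1-y)/(\ell+1)$. This gives $2(\bar\rho-\rho_{*})>\delta_{\ell}$. If $\ell=2$,
\begin{equation}
  2(\bar\rho-\rho_{*})=\frac{35-63y+9y^{2}+27y^{3}}{3(7+3y)^{2}}.
\end{equation}
The minimum of the cubic on $[0,1]$ is $112/27$, at $y=7/9$, so the same
inequality holds.

Since $j\ge1$ and $x(x-y)+1-x^{2}=1-u$, we conclude that
$\mathcal{F}>\delta_{\ell}(1-u)/2$. With $x\le1$ and Eq.~\eqref{eq:static} this
gives $G<-8\pi p_{0}\lambda\delta_{\ell}$. Equation~\eqref{eq:key} follows
because $2\lambda\delta_{\ell}\ge L_{\ell}$.

%% ===================================================================
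\section{Uniqueness of the growing mode}
\label{app:unique}
%% ===================================================================

On the plane $\zeta_{+}=\zeta_{-}=\zeta$ we have $z_{+}=z_{-}=z$ and
$\Theta=(1+nq)z$, where $q=d/w=2/(1+3u)>\half$. We drop the nonnegative terms
containing $\gamma^{2}$ and $e_{-}$, and use $e_{+}\ge\ell y$. This gives
\begin{align}
  W\ge{}&\lambda n\big(\ell\zeta^{2}+2d\,\zeta z\big)\nonumber\\
  &+\big(\lambda d-\jump{\alpha g}+2w\beta^{2}(1+nq)^{2}\big)z^{2}.
\end{align}
Let $\bar d=(1-u)/u$, which is at least $d$, and let
\begin{equation}
  S=(1+3u)\beta^{2}_{\rm crit}=\tfrac14d^{2}+\tfrac34(1+u)\bar d.
\end{equation}
From $4\alpha g=b/N^{3}-(b+3)/N+3N$, with $b=2n+1$, one finds
\begin{equation}
  \jump{\alpha g}-\lambda d=d\big((2n+1)S-\tfrac32n(1-u)\big).
\end{equation}
If $\beta^{2}\ge\beta^{2}_{\rm crit}$, then $2w\beta^{2}\ge Sd$. Minimising over
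$\zeta$, we obtain $W\ge nd\,Vz^{2}$ with
\begin{align}
  V&=S\,(nq^{2}+2q-2)+\tfrac32(1-u)-\frac{\lambda d}{\ell}\nonumber\\
   &=\frac{d^{2}}{4}(nq^{2}+2q-2)-\frac{\lambda d}{\ell}\nonumber\\
   &\quad+\bar d\,\Big(\frac{3n(1+u)}{(1+3u)^{2}}+\frac{3(1-u)}{2(1+3u)}\Big).
\end{align}
The last bracket is at least $3n/8$. The factor $nq^{2}+2q-2$ exceeds
$-\tfrac14$, and it can be negative only if $u>\tfrac13$, where $\bar d<2$. The
first term is therefore at least $-\bar d/8$, and
\begin{equation}
  V\ge\bar d\,\Big(\frac{3n-1}{8}-\frac{n-1}{\ell}\Big).
\end{equation}
The right-hand side vanishes for $\ell=2$ and is positive for $\ell\ge3$. Hence
$W\ge0$ on the plane.

%% ===================================================================
\section{Odd parity}
\label{app:odd}
%% ===================================================================

Let $\ell\ge2$ and let $Y^{\rm o}_{A}$ be the axial vector harmonic. In the
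Regge--Wheeler gauge the vacuum solutions are~\cite{ReggeWheeler1957}
\begin{gather}
  \delta g_{tA}=f\varphi'\,Y^{\rm o}_{A},\qquad
  \delta g_{rA}=\frac{\kappa\varphi}{f}\,Y^{\rm o}_{A},\\
  \Big(\frac{f\varphi'}{r^{2}}\Big)'
  =\Big(\frac{2\lambda}{r^{4}}+\frac{\kappa^{2}}{fr^{2}}\Big)\varphi,
  \label{eq:oddmaster}
\end{gather}
where $\varphi/r$ is the Regge--Wheeler function. Continuity of the induced
metric requires $N\varphi'$ to be continuous. The perturbed extrinsic curvature
has $\mathcal{K}^{\tau}{}_{A}=-\lambda\varphi Y^{\rm o}_{A}$ and
$\mathcal{K}^{\rm TF}_{AB}=-\nu\varphi D_{(A}Y^{\rm o}_{B)}$. For a material
displacement $\eta\,\Omega^{AB}Y^{\rm o}_{B}$ the Lanczos equation gives
\begin{equation}
  \lambda\jump{\varphi}=w(\nu\eta+N\varphi'),\qquad
  \nu\jump{\varphi}=-2w\gamma^{2}\eta.
\end{equation}
We multiply Eq.~\eqref{eq:oddmaster} by $\varphi^{*}/N$, integrate over both
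regions and eliminate $\eta$. The result is
\begin{align}
  &\sum_{\pm}\frac{1}{N}\int\Big(f|\varphi'|^{2}
   +\frac{2\lambda}{r^{2}}|\varphi|^{2}
   +\frac{\nu^{2}N^{2}}{f}|\varphi|^{2}\Big)\frac{\dd r}{r^{2}}\nonumber\\
  &\qquad+\Big(\frac{\lambda}{w}+\frac{\nu^{2}}{2w\gamma^{2}}\Big)
   \big|\jump{\varphi}\big|^{2}=0.
\end{align}
For $\gamma=0$ we have $\jump{\varphi}=0$ and the last term is absent. If
$\varphi$ does not vanish identically, $\nu^{2}$ is real and negative, which
contradicts $\mathrm{Re}\,\nu>0$. If $\varphi\equiv0$, then $\eta=0$ as well.
There is thus no growing odd-parity mode.

\end{document}
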